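\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dl}[1]{\,\frac{\mathrm d #1}{#1}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\title{Optimal Wasserstein bounds from number fluctuations:\\ the role of the window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the expected $p$-Wasserstein cost between a random measure on a bounded domain and its mean, given the $q$-th centered moments of its mass in the translates and dilates of one window. For cubes or balls inside a cube, we determine the order of the worst cost for all finite $p,q\geq1$ and all regular fluctuation profiles. The two answers differ. The Dini condition of Butez, Dallaporta and Garc\'ia-Zelada is sufficient for every window and every Lipschitz domain, and it is optimal for balls. For cubes, when $p\leq q$, the optimal condition is the Dini condition on the power $\min(q,2)$ of the profile. For a general convex window we identify the boundary term responsible for the difference. It is absent on closed Riemannian manifolds.
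\end{abstract}

\section{Introduction}

By the theorem of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}, $N$ independent uniform points in a square of area $N$ must travel a typical distance $\sqrt{\log N}$ to cover the square evenly. A lattice needs only a bounded distance. It is natural to ask how much of this gap can be read from the fluctuations of the number of points in simple sets.

Butez, Dallaporta and Garc\'ia-Zelada \cite[Theorems 2 and 4]{BDG} gave an answer which requires neither independence nor stationarity. Let $\mu$ be a random measure on $[0,L]^d$ whose mean has a density bounded above and below. Put $N=L^d$, and let $\overline\mu$ be the mean of $\mu$, multiplied so as to have the same mass as $\mu$. Suppose that, for a monotone function $g$ and every cube $B\subset[0,L]^d$ of side $r\geq1$,
\begin{equation}\label{eq:intro}
\big\|\mu(B)-\E\mu(B)\big\|_{L^q(\P)}\leq r^{d-1}g(r).
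\end{equation}
Their theorem states that, for $p=q$,
\begin{equation}\label{eq:BDG}
\E\big[W_p^p(\mu,\overline\mu)\big]\leq CN\Big(1+g(1)+g(L)+\int_1^Lg(r)\dl r\Big)^p.
\end{equation}
They observe that this misses the rate for independent points. They also ask whether disks can replace squares in \eqref{eq:intro}, and whether the cube can be replaced by other domains or spaces. For stationary planar processes and $p=2$, Huesmann and Lebl\'e \cite{HL} showed that $\int^\infty g^2\dd r/r<\infty$ is enough for a finite cost per unit volume. Garc\'ia Arias \cite{GA2} recently carried \eqref{eq:BDG} over to compact manifolds.

We find the optimal form of \eqref{eq:BDG}, and show that it depends on the shape of the sets $B$. For $d\geq2$ and a regular profile $g$, the largest value of $N^{-1}\E[W_p^p(\mu,\overline\mu)]$ among point processes on $[0,L]^d$ has the following order, where $s=\min(q,2)$.
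\[
\renewcommand{\arraystretch}{2.3}
\begin{array}{c|c|c}
\text{sets $B\subset[0,L]^d$ in \eqref{eq:intro}}&p\leq q&p>q\\ \hline
\text{cubes}&\displaystyle\Big(\int_1^Lg^s\dl r\Big)^{p/s}&\displaystyle\int_1^Lr^{p-q}g^q\dl r\\ \hline
\text{balls}&\displaystyle\Big(\int_1^Lg\dl r\Big)^p&\displaystyle L^{p-q}\Big(\int_1^Lg\dl r\Big)^q
\end{array}
\]
Fluctuations at different scales partly cancel inside the domain, which produces the exponent $s$. Along the boundary they may add up, and a curved window contained in the domain hardly sees a thin boundary layer. We quantify this effect for every convex window through a renewal process on the set of scales.

Section \ref{sec:background} sets up the notation and Section \ref{sec:results} contains the statements. Examples follow in Section \ref{sec:app} and a comparison with earlier work in Section \ref{sec:comments}. The upper bounds are proved in Section \ref{sec:proofs} and the lower bounds in Section \ref{sec:lower}.

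\section{Background}\label{sec:background}

\subsection{Random measures and windows}

Throughout, $d\geq2$, $p,q\in[1,\infty)$, $s=\min(q,2)$, and $q'$ is the conjugate exponent of $q$. Let $\Omega\subset\R^d$ be the closure of a bounded connected open set with Lipschitz boundary. For $L\geq2$, put $D=L\Omega$ and $N=L^d$. Given a random finite measure $\mu$ on $D$, write
\[
m=\E\mu,\qquad\sigma=\mu-m,\qquad\overline\mu=\frac{\mu(D)}{m(D)}\,m .
\]
A \emph{window} is a bounded Borel set $K\subset\R^d$ of positive volume. A \emph{profile} is a bounded Borel function $g:[1,L]\to[0,\infty)$. We consider three conditions.
\begin{enumerate}
\item[(H1)] $\|\sigma(x+rK)\|_{L^q(\P)}\leq r^{d-1}g(r)$ whenever $1\leq r\leq L$ and $x+rK\subset D$.
\item[(H2)] $m$ has a density on $D$ with values in $[a,A]$, where $a>0$.
\item[(H3)] $\|\mu(B(x,1))\|_{L^q(\P)}\leq b$ for all $x$, where $b\geq1$.
\end{enumerate}
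The third one controls the parts of $D$, such as corners, that the windows do not reach. If $K=\Omega=[0,1]^d$, it follows from the first two with $b=C(1+g(1))$.

The constants $c,C>0$ may depend on $d,p,q,a,A,K,\Omega$, but not on $L,g,b,\mu$. We write $\asymp$ for two-sided bounds with such constants, and we set
\[
I_u(g)=\Big(\int_1^Lg(r)^u\dl r\Big)^{1/u},\qquad g^*(r)=\sup_{r\leq t\leq L}g(t).
\]

\subsection{Wasserstein distance}

For two measures of equal finite mass, $W_p^p$ is the infimum of $\int|x-y|^p\dd\Pi$ over their couplings $\Pi$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\frac{\E[W_p^p(\mu,\overline\mu)]}N\leq C\Big(\frac{\E[W_q^q(\mu,\overline\mu)]}N\Big)^{p/q}\qquad\text{for }p\leq q.
\end{equation}
We use the following known comparison with a dual Sobolev norm \cite{Peyre,Ledoux,GT}. Its short proof is recalled in the appendix.

\begin{lemma}\label{lem:sobolev}
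Let $\lambda_0,\lambda_1$ be measures on $D$ with equal masses and bounded densities, that of $\lambda_0$ being at least $a_0>0$. If $|\int f\dd(\lambda_1-\lambda_0)|\leq S\|\nabla f\|_{L^{q'}(D)}$ for every Lipschitz function $f$, then $W_q^q(\lambda_0,\lambda_1)\leq q^qa_0^{1-q}S^q$. This also holds when $D$ is a closed connected Riemannian manifold.
\end{lemma}

\subsection{Flatness of a convex window}

Let $K$ be a convex body, $\nu$ a unit vector, and $\mathrm{pr}_\nu$ the orthogonal projection onto $\nu^\perp$. The relative size of the shadow of a cap of height $t$ is
\[
F_\nu(t)=\frac{\big|\mathrm{pr}_\nu\{x\in K:\ x\cdot\nu\leq t+\min_{y\in K}y\cdot\nu\}\big|}{|\mathrm{pr}_\nu K|}.
\]
When $\Omega$ is a convex polytope, we define
\[
\kappa(L)=\min_\nu\Big(1+\int_{1/L}^1F_\nu(t)\dl t\Big)\in[1,\,1+\log L],
\]
the minimum being over the inner normals of the facets of $\Omega$. If each of these is also the inner normal of a facet of $K$, then $\kappa(L)\asymp\log L$. If $K$ is a ball, then $F_\nu(t)\leq Ct^{(d-1)/2}$ and $\kappa(L)\asymp1$.

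\section{Results}\label{sec:results}

We start with general windows and domains.

\begin{theorem}\label{thm:window}
Assume (H1), (H2), (H3) and $p\leq q$.
\begin{enumerate}
\item For every window $K$ and every Lipschitz domain $\Omega$,
\[\E[W_p^p(\mu,\overline\mu)]\leq CN\big(b+I_1(g)\big)^p.\]
\item If $K$ is a convex body and $\Omega$ is a convex polytope, then
\[\E[W_p^p(\mu,\overline\mu)]\leq CN\Big(b+I_s(g)+\frac{I_1(g^*)}{\kappa(L)}\Big)^p.\]
\end{enumerate}
\end{theorem}

In the setting of \cite{BDG}, we obtain a bound for every pair $(p,q)$.

\begin{theorem}\label{thm:cube}
Let $K=\Omega=[0,1]^d$, assume (H1) and (H2), and put $r_k=2^{-k}L$. Then
\[
\E[W_p^p(\mu,\overline\mu)]\leq CN
\begin{cases}
\big(1+\sup g+I_s(g)\big)^p&\text{if }p\leq q,\\[1mm]
\displaystyle1+\sum_{k\geq0:\ r_k\geq1}r_k^{p-q}g(r_k)^q&\text{if }p>q.
\end{cases}
\]
\end{theorem}

Since $I_s(g)\leq\sup g+I_1(g)$, this implies \eqref{eq:BDG}, apart from the explicit dependence on $a$ and $A$ given in \cite{BDG}, which we do not track.

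In the absence of a boundary, balls are as good as cubes.

\begin{theorem}\label{thm:manifold}
Let $\Omega$ be a smooth closed connected Riemannian manifold of dimension $d$, and let $D$ be $\Omega$ with distances multiplied by $L$. Assume (H2), and assume that $\|\sigma(B(x,r))\|_{L^q(\P)}\leq r^{d-1}g(r)$ for all geodesic balls with $1\leq r\leq L$. Then, for $p\leq q$,
\[\E[W_p^p(\mu,\overline\mu)]\leq CN\big(1+g(1)+I_s(g)\big)^p.\]
\end{theorem}

\subsection*{Optimality}

Call $g:[1,\infty)\to(0,\infty)$ \emph{$\alpha$-regular} if $g(1)=1$, $g(r)/r$ is non-increasing and $r^\alpha g(r)$ is non-decreasing. With $\alpha=(d-1)/2$, this allows every behavior from a variance of surface order to fluctuations of volume order.

Take $\Omega=[0,1]^d$ and a constant $C_0$. Let $\mathcal W(L)$ be the supremum of $N^{-1}\E[W_p^p(\mu,\overline\mu)]$ over all simple point processes on $D$ that satisfy (H1) with profile $C_0g$, (H2) with $[a,A]=[1,2]$, and (H3) with $b=C_0$.

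\begin{theorem}\label{thm:optimal}
There are constants $C_0,L_0$ such that the following holds for $L\geq L_0$.
\begin{enumerate}
\item If $K=[0,1]^d$ and $g$ is $\frac{d-1}2$-regular, then $\mathcal W(L)\asymp I_s(g)^p$ for $p\leq q$, and $\mathcal W(L)\asymp\int_1^Lr^{p-q}g(r)^q\dd r/r$ for $p>q$.
\item If $K$ is a ball and $g$ is $\frac{d-1}2$-regular, then $\mathcal W(L)\asymp I_1(g)^p$ for $p\leq q$, and $\mathcal W(L)\asymp L^{p-q}I_1(g)^q$ for $p>q$.
\item If $K$ is any convex body, $p\leq q$, and $g(r)=(1+\log r)^{-\gamma}$ with $0\leq\gamma<1$, then, with constants that may also depend on $\gamma$,
\[\mathcal W(L)\asymp\Big(I_s(g)+\frac{I_1(g)}{\kappa(L)}\Big)^p.\]
\end{enumerate}
\end{theorem}

\section{Application to some classes of point processes}\label{sec:app}

In this section $D=[0,L]^2$ and (H2) is assumed.

\subsection{Independent points and determinantal processes}
For $N$ independent uniform points, (H1) holds in squares for every $q$ with a constant profile. Theorem \ref{thm:cube} gives the correct order $N(\log N)^{p/2}$, whereas \eqref{eq:BDG} gives $N(\log N)^p$.

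For a Hermitian determinantal process, $\|\sigma(B)\|_{L^q(\P)}\leq C(1+\sqrt{\Var\mu(B)})$ by \cite[Proposition 7]{BDG}. As $\Var\mu(B)\leq m(B)$, every such process has cost $O(N(\log N)^{p/2})$. If $\Var\mu(B)\leq r^2g(r)^2$ in squares, with $g$ bounded and $\int_1^\infty g^2\dd r/r<\infty$, the cost is $O(N)$ for every $p$.

\subsection{Hyperuniform processes}
Take $p=q$ and $g(r)=(1+\log r)^{-\gamma}$. The hypotheses force a linear cost exactly when $\gamma>1/\min(p,2)$ for squares, and exactly when $\gamma>1$ for disks.

Suppose next that we only know a variance bound $Cr^{2-\varepsilon}$, with $0<\varepsilon\leq1$. For squares, this forces a linear cost exactly when $p<2+\varepsilon$. For disks, under (H3), it does so exactly when $p\leq2$.

\subsection{Intermediate windows}
Fix $0<\vartheta<1$. Let $K$ be a convex body with the symmetries of the square whose boundary, near its lowest point, is the graph of $w\mapsto\exp(-|w|^{-1/\vartheta})$. Then $\kappa(L)\asymp(\log L)^{1-\vartheta}$. For Poissonian fluctuations ($g=1$, $q\geq\max(p,2)$), the worst typical distance $\mathcal W(L)^{1/p}$ has order $(\log L)^{\max(1/2,\vartheta)}$. Thus every exponent between $1/2$ (squares) and $1$ (disks) occurs.

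\section{Related results and comments}\label{sec:comments}

The closest works are \cite{BDG} and \cite{HL}. Square summability appears in \cite{HL} for stationary planar processes, $p=q=2$ and disks; see \cite{LY} for a related condition on the pair correlation. Theorem \ref{thm:optimal} shows that, without stationarity, the finite-volume analogue of that criterion is false for disks contained in the square. Theorem \ref{thm:cube} shows that it is true for squares.

Convex domains are treated in \cite{GA1} for $W_2$ and stationary hyperuniform processes of types I to III. The bound on manifolds in \cite{GA2} involves $I_1(g)$, and the windows there are images of cubes under fixed bi-Lipschitz charts. Theorem \ref{thm:manifold} uses geodesic balls and $I_s(g)$. A transfer of variance bounds from smooth kernels to balls is proved in \cite{LR}; Lemma \ref{lem:interior} goes in the opposite direction. In the deterministic setting, the Dini condition goes back to Laczkovich \cite{Lac}.

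Several of our tools are standard. Smoothing followed by a dual Sobolev estimate is the method of \cite{AST,Ledoux}, and the link with vector fields also appears in \cite{ST}. The case $p>q$ of Theorem \ref{thm:cube} uses the dyadic couplings of \cite{BDG}, summed in a different way. Our examples are turned into point processes by stratified sampling along a space-filling curve, as in \cite{HO}.

It matters that (H1) only involves windows contained in $D$, as in \cite{BDG}. If it is assumed for all traces $(x+rK)\cap D$, then Lemma \ref{lem:interior} applies to every bump. Proposition \ref{prop:transport} then gives the bound $CN(b+I_s(g))^p$ for $p\leq q$, for every window and Lipschitz domain.

We prove optimality only in the cube. For windows other than cubes and balls, we prove it only for $p\leq q$ and logarithmic profiles. Metric spaces without a smooth structure are not treated.

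\section{Proofs of the upper bounds}\label{sec:proofs}

We first convert (H1) into bounds on smooth statistics, and then convert these into a transport bound. What remains is to estimate smooth statistics that meet $\partial D$.

\subsection{Smooth statistics}

Extend $\sigma$ by zero outside $D$ and put $[f]=\|\int f\dd\sigma\|_{L^q(\P)}$. This seminorm satisfies Minkowski's integral inequality. By (H2), it ignores changes of $f$ on a Lebesgue null set.

Let $E^t$ denote the $t$-neighborhood of a set $E$. A $C^2$ function $f$ is \emph{$r$-smooth} if $|\nabla^jf|\leq r^{-j}$ for $j=0,1,2$. It is an \emph{$r$-bump} if it is also supported in a ball of radius $r$. For $1\leq r\leq L$, set
\[\beta(r)=\sup\{r^{1-d}[f]:\ f\text{ is an $r$-bump}\}.\]
Suppose that $f$ vanishes on $D\setminus E$. Covering $E$ by unit balls, or using a partition of unity at scale $r$, gives respectively
\begin{align}
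[f]&\leq Cb\,|E^1|\sup|f|,\label{eq:crude}\\
[f]&\leq C|E^r|\,\beta(r)/r\qquad\text{if $f$ is $r$-smooth}.\label{eq:cover}
\end{align}
In particular $\beta$ is bounded on $[1,L]$. For $r\geq1$, define
\[
h(r)=\frac b{\sqrt r}+\int_1^{\min(r,L)}\sqrt{\frac tr}\,g(t)\dl t,\qquad
\mathcal H=\sup h+\Big(\int_1^\infty h^s\dl r\Big)^{1/s}.
\]
The function $\sqrt r\,h(r)$ is non-decreasing. By Young's convolution inequality,
\begin{equation}\label{eq:young}
b\leq\mathcal H\leq C\big(b+\min\{I_1(g),I_s(g)\}\big),\qquad\int_1^\infty h\dl r\leq C\big(b+I_1(g)\big).
\end{equation}

\begin{lemma}\label{lem:interior}
Let $r\geq1$ and let $f$ be $r$-smooth, with support $E\subset D$ such that $\dist(E,\partial D)\geq r/2$. Then $[f]\leq C|E^r|\,h(r)/r$.
\end{lemma}

\begin{proof}
Translate $K$ so that its barycenter is $0$, and put $k_t=1_{tK}/|tK|$. For a small constant $c_1$ and $\tau\in[c_1r/4,c_1r]$, define
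\[t_j=4^{-j}\tau,\qquad f_0=f,\qquad f_{j+1}=f_j-f_j*k_{t_j}.\]
If $c_1$ is small enough, then $t_j\leq\min(r,L)$. Moreover, the support of $f_j$, and the windows $y+t_jK$ with $y$ in this support, lie in $E^{r/4}\subset D$. Convolutions commute and $k_t$ has zero first moments, so
\[\|f_{j+1}\|_\infty\leq2^j\|f-f*k_{t_j}\|_\infty\leq C2^j(t_j/r)^2\leq C8^{-j}.\]
Since $f_j*k_{t_j}=|t_jK|^{-1}\int f_j(y)1_{y+t_jK}\dd y$, hypothesis (H1) gives, for $t_j\geq1$,
\[[f_j*k_{t_j}]\leq C8^{-j}|E^r|\frac{g(t_j)}{t_j}\leq C\frac{|E^r|}r\sqrt{\frac{t_j}r}\,g(t_j).\]
Let $J$ be the first index with $t_J<1$. Then $8^{-J}\leq Cr^{-3/2}$, and \eqref{eq:crude} gives $[f_J]\leq Cb|E^r|r^{-3/2}$. We add these bounds in $f=f_J+\sum_{j<J}f_j*k_{t_j}$ and average over $\tau$ with respect to $\mathrm d\tau/\tau$.
\end{proof}

\subsection{From smooth statistics to transport}

Fix a smooth even probability density $\chi$ supported in $B(0,1/2)$. Put $\omega(x)=x\chi(x)$, $\chi_t=t^{-d}\chi(\cdot/t)$ and $\omega_t=t^{-d}\omega(\cdot/t)$.

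\begin{proposition}\label{prop:transport}
Let $\mathcal B=\sup_{1\leq r\leq L}(r/L)^{1/(2q)}\beta(r)$. Then
\[\E[W_q^q(\mu,\overline\mu)]\leq CN(\mathcal H+\mathcal B)^q.\]
\end{proposition}

\begin{proof}
Here $\|\cdot\|_q$ denotes the norm of $L^q(\R^d)$.

\step{Step 1 -- A vector field:}
Let $\phi_t=\chi_t*\chi_t$ and $Z_t=t\,\chi_t*\sigma$. From $\partial_t\chi_t=-\dv\omega_t$ we get
\begin{equation}\label{eq:field}
\phi_1*\sigma=L^{-1}\chi_L*Z_L+\dv V,\qquad V=2\int_1^L\omega_t*Z_t\dl t.
\end{equation}
We claim that, for any family $(Z_t)$,
\begin{equation}\label{eq:LP}
\|V\|_q\leq C\Big(\int_1^L\|Z_t\|_q^s\dl t\Big)^{1/s}.
\end{equation}
As $\omega$ is smooth, compactly supported and of mean zero, the Littlewood--Paley inequality
\[\Big\|\Big(\int_0^\infty|\omega_t*u|^2\dl t\Big)^{1/2}\Big\|_{q'}\leq C\|u\|_{q'}\]
holds for $1<q'<\infty$ \cite[Chapter I]{Stein2}. For $q\geq2$, duality and Minkowski's inequality then give \eqref{eq:LP}. For $q=1$, \eqref{eq:LP} is the triangle inequality. The case $1<q<2$ follows by Riesz--Thorin interpolation.

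Let $1\leq t\leq L$. If $x\notin(\partial D)^t$, then $\|Z_t(x)\|_{L^q(\P)}\leq Ch(t)1_D(x)$ by Lemma \ref{lem:interior}. On $(\partial D)^t$, which has volume at most $CNt/L$, this norm is at most $C\beta(t)$. Hence
\[(\E\|Z_t\|_q^q)^{1/q}\leq CN^{1/q}\big(h(t)+(t/L)^{1/(2q)}\mathcal B\big).\]
Define
\[S=\|V\|_q+\|Z_L\|_q+\big\||\sigma|(B(\cdot,1))\big\|_q+N^{1/q}L^{1-d}|\sigma(D)|.\]
For the first term we use \eqref{eq:LP} and Minkowski's inequality, which applies because $s\leq q$. For the third we use (H3), and for the last \eqref{eq:cover} with $f=1$ and $r=L$. This gives
\begin{equation}\label{eq:S}
\E[S^q]\leq CN(\mathcal H+\mathcal B)^q.
\end{equation}

\step{Step 2 -- Smoothing inside the domain:}
For $x\in D$, let $Pf(x)$ be the average of $f$ over $D\cap B(x,1)$, a set of volume at least $c$. For a measure $\lambda$ on $D$, define $\lambda P$ by $\int f\dd(\lambda P)=\int Pf\dd\lambda$. Then $\lambda P$ has a bounded density and $W_q^q(\lambda,\lambda P)\leq\lambda(D)$. The density of $mP$ lies in $[c,C]$.

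Let $f$ be Lipschitz with $\int_Df=0$, and put $y=\|\nabla f\|_{L^{q'}(D)}$. By the Poincar\'e inequality, Stein's extension theorem \cite[Chapter VI]{Stein1} and scaling, $f|_D$ has an extension $\tilde f$ to $\R^d$ such that
\begin{equation}\label{eq:extension}
\|\nabla\tilde f\|_{q'}+L^{-1}\|\tilde f\|_{q'}\leq Cy.
\end{equation}
We have
\[
\int f\dd(\mu P-\overline\mu P)=\int\tilde f\,(\phi_1*\sigma)+\int(Pf-\phi_1*\tilde f)\dd\sigma-\frac{\sigma(D)}{m(D)}\int f\dd(mP).
\]
The first term is at most $CSy$ in absolute value, by \eqref{eq:field} and \eqref{eq:extension}. So is the second, because the Poincar\'e inequality in the unit ball gives $|Pf-\phi_1*\tilde f|(x)\leq C\int_{B(x,1)}|\nabla\tilde f|$. So is the third, because $\|f\|_{L^1(D)}\leq CN^{1/q}Ly$.

\step{Step 3 -- Conclusion:}
If $\mu(D)\geq m(D)/2$, the density of $\overline\mu P$ is at least $c$. Lemma \ref{lem:sobolev} and the triangle inequality give $W_q^q(\mu,\overline\mu)\leq C(\mu(D)+S^q)$. Otherwise $|\sigma(D)|\geq cN$, so $S^q\geq cNL^q$, and the same bound follows from $W_q^q(\mu,\overline\mu)\leq(\diam D)^q\mu(D)$. We conclude by \eqref{eq:S}.
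\end{proof}

\subsection{Proof of Theorem \ref{thm:window}, part 1}

By \eqref{eq:holder}, it suffices to treat $p=q$ in both parts of the theorem.

We use a Whitney decomposition relative to a closed set $\Sigma$. The cutoff $\theta_t=1_{\Sigma^{3t/2}}*\chi_t$ equals $1$ on $\Sigma^t$ and vanishes outside $\Sigma^{2t}$. Let $f$ be an $r$-bump with $1\leq r\leq L$. Put $t_j=2^{-j}r$, choose $J$ with $t_J\in[1,2)$, and write
\begin{equation}\label{eq:whitney}
f=f\theta_{t_J}+\sum_{j=0}^Jf_j,\qquad f_0=f(1-\theta_r),\quad f_j=f(\theta_{t_{j-1}}-\theta_{t_j})\ \ (j\geq1).
\end{equation}
Each $f_j$ is a bounded multiple of a $t_j$-smooth function and vanishes on $\Sigma^{t_j}$. For $j\geq1$, it also vanishes outside $\Sigma^{4t_j}$.

Take $\Sigma=\partial D$. The $t_j$-neighborhood of the support of $f_j$ has volume at most $Cr^{d-1}t_j$. Applying Lemma \ref{lem:interior} to $f_j1_D$, and \eqref{eq:crude} to $f\theta_{t_J}$, we obtain
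\[\beta(r)\leq C\Big(b+\sum_{j=0}^Jh(t_j)\Big)\leq C\big(b+I_1(g)\big).\]
The last step uses $h(t)\leq C\int_t^{2t}h(y)\dd y/y$ and \eqref{eq:young}. Proposition \ref{prop:transport} and \eqref{eq:young} complete the proof.\qed

\subsection{Proof of Theorem \ref{thm:window}, part 2}

Set
\[
\Lambda=\frac{1+\log L}{\kappa(L)}\geq1,\qquad\beta^*=b+\sup_{[1,L]}\beta,\qquad h^*(t)=\sup_{y\geq t}h(y).
\]
Let $G(t)=\frac1{\log t}\int_1^th^*(y)\dd y/y$ for $t>1$, and $G(t)=h^*(1)$ for $t\leq1$. The function $G$ is non-increasing, and $h^*\leq G\leq\mathcal H$ on $[1,\infty)$. Since $h^*\leq h+2g^*$ on $[1,L]$,
\begin{equation}\label{eq:GL}
\Lambda G(L)\leq C\,\frac{b+I_1(g^*)}{\kappa(L)}.
\end{equation}
For a parameter $\varepsilon\in(0,1/2]$ and $r>0$, put
\[\Theta(r)=b+\Lambda\log(3/\varepsilon)\,G(\varepsilon r/\Lambda)+\varepsilon\beta^*/\Lambda.\]
Until $\varepsilon$ is fixed below, no constant depends on it. The main estimate concerns a bump that meets one facet.

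\begin{lemma}\label{lem:facet}
Let $1\leq r\leq L$, and let $x_0$ be a point of a facet of $D$ such that $B(x_0,20r)$ meets the hyperplane of no other facet. Every $r$-bump $f$ supported in $B(x_0,3r)$ satisfies $[f]\leq Cr^{d-1}\Theta(r)$.
\end{lemma}

\begin{proof}
Choose coordinates $x=(x',x_d)$ with $x_0=0$ in which $D$ coincides with $\{x_d\geq0\}$ inside $B(0,20r)$. Write $\langle\cdot\rangle=r^{1-d}[\cdot]$ and $\varphi(x')=f(x',0)$.

\step{Step 1 -- Slabs:}
Let $\eta$ be a smooth probability density supported in $[1,2]$, and let $\zeta(y)=\int_y^\infty\eta$. Define
\[H_t(x)=\varphi(x')\zeta(x_d/t)\quad(t>0),\qquad H_0=0.\]
By \eqref{eq:crude},
\begin{equation}\label{eq:thin}
\langle H_t\rangle\leq Cb(1+t).
\end{equation}
For $1\leq y\leq3r$, the function $y\partial_yH_y=\varphi(x')(x_d/y)\eta(x_d/y)$ is a bounded multiple of a $y$-smooth function supported in $\{|x'|\leq3r,\ y\leq x_d\leq2y\}$. Lemma \ref{lem:interior} therefore gives
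\begin{equation}\label{eq:slab}
\langle H_t-H_{t'}\rangle\leq C\int_{t'}^th(y)\dl y\qquad(1\leq t'\leq t\leq3r).
\end{equation}
The same argument with $f$ in place of $\varphi$, together with $f=f\zeta(x_d/3r)$, gives
\begin{equation}\label{eq:far}
\big\langle f\,(1-\zeta(x_d/t))\big\rangle\leq C\log(3r/t)\,h^*(t)\qquad(1\leq t\leq r).
\end{equation}

\step{Step 2 -- A layer of windows makes the slab thinner:}
Translate $K$ so that $0\in K\subset\{x_d\geq0\}$, and write
\[K=\{(w,y):\ w\in K',\ \ell_-(w)\leq y\leq\ell_+(w)\}.\]
Fix $c_2\in(0,1/2]$ with $c_2\diam K\leq1/4$. Let $\mathsf w$ be uniform on $K'$, and let $\mathbf E,\mathbf P$ refer to this auxiliary randomness. Put $T=c_2\ell_-(\mathsf w)$ and $T^+=c_2\ell_+(\mathsf w)$, so that $0\leq T\leq T^+\leq1/4$. With $\nu=e_d$, we have for $y>0$
\begin{equation}\label{eq:T}
\mathbf P(T<y)\geq F_\nu(y),\qquad\mathbf P(T^+\leq y)\leq Cy.
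\end{equation}
The first bound is the definition of $F_\nu$. For the second, concavity gives $\ell_+\geq\lambda\max\ell_+$ on a translate of $(1-\lambda)K'$ contained in $K'$, for each $\lambda\in[0,1]$.

We claim that, for $1\leq t\leq r/2$ and $0\leq z\leq t$,
\begin{equation}\label{eq:key}
\langle H_t-\mathbf EH_{z+tT}\rangle\leq Ch^*(t)+C\frac tr\beta^*.
\end{equation}
For $t\leq1/c_2$ this follows from \eqref{eq:thin}, because then $h(t)\geq cb$. For $t>1/c_2$, consider
\[
\Psi=\int\frac{\eta(\lambda)}{|K'|(\lambda c_2t)^{d-1}}\int\varphi(y')\,1_{(y',\lambda z)+\lambda c_2tK}\dd y'\dd\lambda.
\]
All these windows lie in $D$. By (H1),
\[\langle\Psi\rangle\leq C\int\eta(\lambda)g(\lambda c_2t)\dd\lambda\leq Ch(t).\]
The substitution $y'=x'-\lambda c_2tw$ shows that, on $\{x_d>0\}$,
\[
\Psi=\mathbf E\big[H_{z+tT^+}-H_{z+tT}+R_{z+tT^+}-R_{z+tT}\big],
\]
where $R_0=0$ and
\[
R_\tau(x)=\int_{x_d/\tau}^\infty\eta(\lambda)\big(\varphi(x'-\lambda c_2t\mathsf w)-\varphi(x')\big)\dd\lambda.
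\]
Only values $\tau\leq5t/4\leq r$ occur. For these, differentiation gives $|\nabla^jR_\tau|\leq C(t/r)\tau^{-j}$ for $j=0,1,2$. On $D$, the function $R_\tau$ vanishes outside $\{|x'|\leq4r,\ 0\leq x_d\leq2\tau\}$. Hence $\langle R_\tau\rangle\leq C(t/r)\beta^*$, by \eqref{eq:cover} if $\tau\geq1$ and by \eqref{eq:crude} if $\tau<1$.

Finally, \eqref{eq:thin}, \eqref{eq:slab} and the second bound in \eqref{eq:T} give
\[
\langle H_t-\mathbf EH_{z+tT^+}\rangle\leq C\Big(h^*(t)+\int_1^t\frac yt\,h(y)\dl y+\frac bt\Big)\leq Ch^*(t),
\]
where we used $h(y)\leq\sqrt{t/y}\,h(t)$ for $y\leq t$. This proves \eqref{eq:key}.

\step{Step 3 -- Renewal:}
Let $T_1,T_2,\dots$ be independent copies of $T$, and put $\Pi_n=T_1\cdots T_n\leq4^{-n}$, with $\Pi_0=1$. Let $n_*$ be the first $n$ such that $\Pi_n<1/L$. The variables $\xi_i=\min\{\log(1/T_i),\,1+\log L\}$ are at least $1$. By \eqref{eq:T} their mean is also at least $\int_{1/L}^1F_\nu(y)\dd y/y$, so it is at least $\kappa(L)/2$. Since $\sum_{i\leq n_*}\xi_i\leq2(1+\log L)$, Wald's identity yields
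\begin{equation}\label{eq:wald}
\sum_{n\geq0}\mathbf P(\Pi_n\geq1/L)=\mathbf En_*\leq4\Lambda.
\end{equation}

Fix $1<t_0\leq r/2$ and $z\in[1,t_0]$. We go from $t_0$ down to $z$, and then from $z$ to below $1$. By \eqref{eq:slab}, replacing $z+tT$ by $\max(z,tT)$ costs at most $Ch^*(z)$. So \eqref{eq:key} gives
\[\langle H_t-\mathbf EH_{\max(z,tT)}\rangle\leq Ch^*(z)+C\frac tr\beta^*\qquad(z\leq t\leq t_0).\]
We apply this along the chain $\max(z,t_0\Pi_n)$ until it reaches $z$. Using \eqref{eq:wald} and $\Pi_n\leq4^{-n}$, we obtain
\[\langle H_{t_0}-H_z\rangle\leq C\Lambda h^*(z)+C\frac{t_0}r\beta^*.\]
Next we apply \eqref{eq:key}, with offset $0$, along the chain $z\Pi_n$ until it falls below $1$. With \eqref{eq:thin}, this gives
\[\langle H_z\rangle\leq Cb+C\sum_{n\geq0}\mathbf E\big[h^*(z\Pi_n)1_{\{z\Pi_n\geq1\}}\big]+C\frac{t_0}r\beta^*.\]
We now average over $z\in[1,t_0]$ with respect to $\mathrm dz/z$. The average of $h^*(z\Pi_n)1_{\{z\Pi_n\geq1\}}$ is at most $G(t_0)1_{\{\Pi_n\geq1/L\}}$. By \eqref{eq:wald},
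\begin{equation}\label{eq:H}
\langle H_{t_0}\rangle\leq C\Big(b+\Lambda G(t_0)+\frac{t_0}r\beta^*\Big).
\end{equation}

\step{Step 4 -- Back to the bump:}
Take $t_0=\max(1,\varepsilon r/\Lambda)$. As $\log(3r/t_0)\leq\Lambda\log(3/\varepsilon)$, \eqref{eq:far} gives $\langle f(1-\zeta(x_d/t_0))\rangle\leq C\Theta(r)$. If $t_0=1$, the remaining part $f\zeta(x_d)$ contributes at most $Cb$ by \eqref{eq:crude}. If $t_0>1$, then on $D$
\[f\zeta(x_d/t_0)=H_{t_0}+(f-\varphi)\,\zeta(x_d/t_0)\,\zeta(-x_d/t_0).\]
The last term is $Ct_0/r$ times a $t_0$-smooth function supported in $\{|x'|\leq3r,\ |x_d|\leq2t_0\}$. By \eqref{eq:cover} it contributes at most $C(t_0/r)\beta^*$. Together with \eqref{eq:H}, this proves the lemma.
\end{proof}

We return to an arbitrary $r$-bump $f$ with $1\leq r\leq L$. Apply \eqref{eq:whitney}, now with $\Sigma$ the union of the $(d-2)$-dimensional faces of $D$. By \eqref{eq:crude}, $[f\theta_{t_J}]\leq Cbr^{d-2}$. For a small constant $c_3$, a partition of unity splits $f_j$ into at most $C(r/t_j)^{d-2}$ bounded multiples of $c_3t_j$-bumps. Their supports are at distance at least $t_j$ from $\Sigma$.

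A point of a facet at distance $\delta$ from $\Sigma$ is at distance at least $c\delta$ from the hyperplanes of the other facets. So, if $c_3$ is small enough and $c_3t_j\geq1$, each of these bumps either vanishes on $D$, or satisfies the hypothesis of Lemma \ref{lem:interior}, or satisfies that of Lemma \ref{lem:facet}. If $c_3t_j<1$, we use \eqref{eq:crude}. In all cases the bump has seminorm at most $Ct_j^{d-1}\Theta(c_3t_j)$. Hence
\begin{equation}\label{eq:beta}
\beta(r)\leq C\sum_{j\geq0}2^{-j}\,\Theta(c_32^{-j}r).
\end{equation}
In particular, $\beta^*\leq C\Lambda\log(3/\varepsilon)\mathcal H+C\varepsilon\beta^*$. We now fix $\varepsilon$ so small that the last term, which is finite, can be absorbed. This gives
\[\beta^*\leq C\Lambda\mathcal H,\qquad\Theta(r)\leq C\mathcal H+C\Lambda G(\varepsilon r/\Lambda)\leq C\Lambda\mathcal H.\]

For bounded $L$, this already shows $\mathcal B\leq C\mathcal H$. Let $L$ be large, and recall that $\Lambda\leq1+\log L$. If $r\leq\sqrt L$, then $(r/L)^{1/(2q)}\beta(r)\leq C\mathcal H$. If $r>\sqrt L$, the terms of \eqref{eq:beta} with $2^{-j}<L^{-1/4}$ add up to at most $C\mathcal H$. In the other terms, the argument of $G$ is at least $L^{1/5}$, and $G(L^{1/5})\leq5G(L)$. Therefore
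\[\mathcal B\leq C\big(\mathcal H+\Lambda G(L)\big).\]
Proposition \ref{prop:transport}, \eqref{eq:young} and \eqref{eq:GL} complete the proof.\qed

\subsection{Proof of Theorem \ref{thm:cube}}

Here $F_\nu=1$ for the relevant normals, so $\kappa(L)=1+\log L$ and $I_1(g^*)/\kappa(L)\leq\sup g$. As (H3) holds with $b=C(1+g(1))$, the case $p\leq q$ follows from Theorem \ref{thm:window}.

Let $p>q$, and choose $n$ with $r_n\in[1,2)$. For a dyadic subcube $B$ of $D$, put $\varrho_B=\mu(B)/m(B)$. Let $\lambda_k=\sum_B\varrho_B\,m|_B$, the sum being over the cubes of side $r_k$. Thus $\lambda_0=\overline\mu$. If $B$ has side $r_k$ with $k<n$, let $\Delta_B$ be the sum of $|\varrho_{B'}-1|$ over $B'=B$ and its $2^d$ children. Then
\[
\|\Delta_B\|_{L^q(\P)}\leq C\frac{g(r_k)+g(r_{k+1})}{r_k},\qquad W_q^q(\lambda_k|_B,\lambda_{k+1}|_B)\leq Cr_k^{q+d}\Delta_B^q.
\]
The first bound follows from (H1) and (H2). When $\varrho_B\geq1/2$, the second follows from Lemma \ref{lem:sobolev} on $B$ and the Poincar\'e inequality. Otherwise $\Delta_B\geq1/2$, and it suffices to bound distances by $\diam B$.

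We glue these couplings, and add a last coupling of $\lambda_n$ with $\mu$ inside the cubes of side $r_n$. The result is a measure of mass $\mu(D)$ on paths from $\overline\mu$ to $\mu$, whose steps have lengths $\delta_k\leq\sqrt d\,r_k$. For one path, put $R^p=\sum_{k<n}r_k^{p-q}\delta_k^q$. Then
\[\delta_k\leq\min\big\{\sqrt d\,r_k,\ R(R/r_k)^{p/q-1}\big\},\]
and summing two geometric series gives $\sum_{k<n}\delta_k\leq CR$. Consequently
\[W_p^p(\mu,\overline\mu)\leq C\mu(D)+C\sum_{k<n}r_k^{p+d}\sum_{B\text{ of side }r_k}\Delta_B^q.\]
Taking expectations proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:manifold}}

We may assume that $p=q$ and that $L$ is large. Hypothesis (H3) holds with $b=C(1+g(1))$.

\step{Step 1 -- Smooth statistics:}
Define $r$-smooth functions with covariant derivatives, and put $\|f\|_{(r)}=\sum_{j\leq2}r^j\|\nabla^jf\|_\infty$. Let $v_d$ be the volume of the Euclidean unit ball, and set
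\[A_tf=\frac1{v_dt^d}\int f(y)1_{B(y,t)}\dd y.\]
For $t\leq cL$, $A_tf(x)$ is the average of $f(\exp_xtv)\,\mathcal J(x,tv)$ over the unit ball of $T_xD$, where the Jacobian satisfies $\mathcal J=1+O(t^2/L^2)$. In a local orthonormal frame on $\Omega$, the maps $x\mapsto\exp_x(tv/L)$ and the Jacobians have uniformly bounded derivatives. This and Taylor's formula give a constant $C_1\geq1$ such that, for $r\leq L$ and $t\leq cr$,
\[\|A_tf\|_{(r)}\leq C_1\|f\|_{(r)},\qquad\|f-A_tf\|_\infty\leq C_1(t/r)^2\|f\|_{(r)}.\]
Let $\Gamma=(1+C_1)^2$. Repeat the proof of Lemma \ref{lem:interior} with $\tau\in[c_1r/\Gamma,c_1r]$, $t_j=\Gamma^{-j}\tau$ and $f_{j+1}=f_j-A_{t_j}f_j$. Now $\|f_j\|_{(r)}\leq C\Gamma^{j/2}$, so $\|f_{j+1}\|_\infty\leq C\Gamma^{-3j/2}$. This is the bound used there, with $\Gamma$ in place of $4$. Hence $[f]\leq C|E^r|h(r)/r$ for every $r$-smooth $f$ with support $E$ and every $1\leq r\leq L$.

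\step{Step 2 -- Transport:}
Fix finitely many smooth bi-Lipschitz charts of $\Omega$, a subordinate partition of unity $(\psi_i)$, and cutoffs $\tilde\psi_i$ supported in the charts and equal to $1$ near the support of $\psi_i$. Dilate all of them by $L$. Let $\sigma_i$ be the image of $\psi_i\sigma$ in the $i$-th chart, and define $Z_t^i$ and $V^i$ from $\sigma_i$ as in \eqref{eq:field}. By Step 1, $\E\|Z_t^i\|_q^q\leq CNh(t)^q$ and $[1]\leq CL^{d-1}h(L)$.

Let $P$ average over geodesic balls of radius $1$. For $f$ Lipschitz with mean zero, let $\tilde f_i$ be $\tilde\psi_if$ read in the chart. It satisfies \eqref{eq:extension} by the Poincar\'e inequality on $D$. On the support of $\psi_i$, we have $|Pf-\phi_1*\tilde f_i|(x)\leq C\int_{B(x,C)}|\nabla f|$. Therefore
\[\int Pf\dd\sigma=\sum_i\int\tilde f_i\,(\phi_1*\sigma_i)+O\Big(\int|\nabla f|(x)\,|\sigma|(B(x,C))\dd x\Big).\]
The proof of Proposition \ref{prop:transport} now applies with
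\[S=\sum_i\big(\|V^i\|_q+\|Z^i_L\|_q\big)+\big\||\sigma|(B(\cdot,C))\big\|_q+N^{1/q}L^{1-d}|\sigma(D)|.\]
It gives $\E[W_q^q(\mu,\overline\mu)]\leq CN\mathcal H^q$, and \eqref{eq:young} concludes.\qed

\section{Proof of Theorem \ref{thm:optimal}}\label{sec:lower}

A regular profile satisfies $1\leq\sup_{[1,L]}g\leq CI_u(g)$ for $u\in[1,2]$, and its dyadic sums are comparable to the corresponding integrals. The upper bounds therefore follow from Theorems \ref{thm:window} and \ref{thm:cube}. For balls and $p>q$, we also use $W_p^p\leq(\diam D)^{p-q}W_q^q$.

For the lower bounds we construct two families of random densities on $D=[0,L]^d$ and sample points from them. Let $\delta\leq1/8$ be a small constant, let $n$ satisfy $2^n\leq\delta L<2^{n+1}$, and put $g_k=g(2^k)$. The index $k$ ranges over $0,\dots,n$.

\subsection{From densities to point processes}

\begin{lemma}\label{lem:sampling}
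Let $K$ be a convex body, and let $\rho\geq1/2$ be a random density on $D$ with $\int\rho\leq2N$ and $\E\|\rho\|_\infty^q\leq C$. There is a simple point process $\mu$ with $\E[\mu\,|\,\rho]=\rho\dd x$ which satisfies (H3) with $b=C$, and such that, for $r\geq1$ and $B=x+rK\subset D$,
\[\Big\|\mu(B)-\int_B\rho\Big\|_{L^q(\P)}\leq Cr^{(d-1)/2}.\]
Moreover, for every $1$-Lipschitz $f$ with $\int f\dd m=0$, possibly depending on $\rho$,
\begin{equation}\label{eq:test}
\E[W_p^p(\mu,\overline\mu)\,|\,\rho]\geq cN\Big|\frac1N\int f\rho\Big|^p.
\end{equation}
\end{lemma}

\begin{proof}
There is a Peano curve $\mathsf c:[0,N]\to D$ which maps Lebesgue measure to Lebesgue measure and satisfies $|\mathsf c(t)-\mathsf c(t')|\leq C|t-t'|^{1/d}$ \cite{Milne}. Given $\rho$, cut $[0,N]$ into consecutive intervals of mass $1$ for the density $\rho\circ\mathsf c$, the last one possibly lighter. Draw one point independently in each interval according to this density, and keep the last point with probability equal to the mass of its interval. Let $\mu$ be the image of these points under $\mathsf c$. It is simple and has conditional mean $\rho\dd x$.

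The intervals have length at most $2$, so their images have bounded diameter. Thus $\mu(B(x,1))\leq C\|\rho\|_\infty$. Given $\rho$, $\mu(B)$ is a sum of independent Bernoulli variables. Apart from the last one, such a variable is constant unless the image of its interval lies in $(\partial B)^C$. At most $C\|\rho\|_\infty r^{d-1}$ of them are therefore non-constant, and Hoeffding's inequality gives the moment bound.

Finally, $|\int f\dd\mu|\leq W_1(\mu,\overline\mu)\leq\mu(D)^{1-1/p}W_p(\mu,\overline\mu)$. Taking conditional expectations and using H\"older's inequality gives \eqref{eq:test}.
\end{proof}

All our profiles satisfy $g(r)\geq cr^{-(d-1)/2}$. It is thus enough to check (H1), up to a constant, for the measure $\rho\dd x$.

\subsection{Waves in the bulk}

We use a unit vector $e$, possibly random, such that
\begin{equation}\label{eq:decay}
\big\|\widehat{1_K}(te)\big\|_{L^q(\P)}\leq Ct^{-1-\alpha'}\qquad(t\geq1),
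\end{equation}
and an $\alpha$-regular profile with $0<\alpha<\alpha'$.

In part 1 we take $e=(1,\dots,1)/\sqrt d$, for which $\alpha'=d-1$. In part 3 we take $e$ uniform on the sphere. Every convex body satisfies $|\widehat{1_K}(te)|\leq C/t$ and, by \cite{BHI}, $\E|\widehat{1_K}(te)|^2\leq Ct^{-d-1}$. So \eqref{eq:decay} holds with $\alpha'=(d-1)/\max(q,2)$. In this case we replace $g$ by the comparable profile $(1+\alpha\log r)^{-\gamma}$, which is $\alpha$-regular, with $\alpha=\alpha'/2$.

\step{Step 1 -- The density:}
Put $v_k=g_k-g_{k+1}/2$ for $k<n$, and $v_n=g_n$. Then $0\leq v_k\leq g_k$ and $\sum_{i\geq k}2^{-i}v_i=2^{-k}g_k$. In particular $\sum_k2^{-k}v_k=1$. By Young's inequality, for fixed $\tau\geq0$ and $u\geq1$,
\begin{equation}\label{eq:v}
\sum_k2^{k\tau}v_k^u\geq c\sum_k2^{k\tau}g_k^u\geq c\int_1^Lr^\tau g(r)^u\dl r.
\end{equation}
Let $Y=(Y_k)$ be non-negative random variables with $\|Y_k\|_{L^q(\P)}\leq v_k$ and $\sum_k2^{-k}Y_k\leq1$. Let $\xi$ be a fair random sign, with $e,Y,\xi$ independent. Define
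\[\rho(x)=1+\frac\xi2\sum_k2^{-k}Y_k\cos(2\pi2^{-k}e\cdot x)\in[1/2,3/2].\]
Its mean is $1$. For $B=x+rK$, \eqref{eq:decay} and the regularity of $g$ give
\[
\Big\|\int_B(\rho-1)\Big\|_{L^q(\P)}\leq Cr^{d-1}\sum_{2^k\leq r}g_k\Big(\frac{2^k}r\Big)^{\alpha'}+Cr^d\sum_{2^k>r}2^{-k}v_k\leq Cr^{d-1}g(r).
\]

\step{Step 2 -- A test function:}
The function $S(y)=\sum_kY_k\sin(2\pi2^{-k}y)$ is odd and $2^n$-periodic, and $\rho(x)=1+\xi S'(e\cdot x)/(4\pi)$. Let $\overline S$ be the mean of $|S|$ over a period. The $L^1$ and $L^2$ norms of a lacunary series are comparable \cite[Chapter V]{Zygmund}, so $\overline S\geq c(\sum_kY_k^2)^{1/2}$.

The function $\Phi(y)=\int_0^y\operatorname{sign}S$ is periodic and bounded by $\delta L$. Put
\[\psi(x)=\dist(x,\partial D)/L,\qquad f(x)=\psi(x)\big(\Phi(e\cdot x)-c_4\big),\]
where $c_4\in[-\delta L,\delta L]$ is chosen so that $\int_Df=0$. Then $f$ is $1$-Lipschitz and vanishes on $\partial D$. Integrating by parts in the direction $e$,
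\[
4\pi\Big|\int_Df\rho\Big|\geq\int_D\big(\psi(x)-2\delta\big)|S(e\cdot x)|\dd x\geq(c-C\delta)N\overline S.
\]
For the last inequality, note that $\{\psi\geq1/4\}$ contains, and $D$ is contained in, a cube of side comparable to $L$ with an edge parallel to $e$. We fix $\delta$ small enough. Then \eqref{eq:test} gives
\begin{equation}\label{eq:bulk}
\E[W_p^p(\mu,\overline\mu)]\geq cN\,\E\Big[\Big(\sum_kY_k^2\Big)^{p/2}\Big].
\end{equation}

\step{Step 3 -- The amplitudes:}
If $p\leq q$ and $q\geq2$, take $Y_k=v_k$. In the other cases, let at most one $Y_k$ be non-zero, with $Y_k=y_k$ on an event of probability $\frac12(v_k/y_k)^q$. Here
\[
y_k=2^k\quad\text{if }p>q,\qquad\qquad y_k=\min\Big\{2^k,\Big(\sum_iv_i^q\Big)^{1/q}\Big\}\quad\text{if }p\leq q<2.
\]
These probabilities add up to at most $1$, and the requirements on $Y$ hold. The expectation on the right of \eqref{eq:bulk} is then $\frac12\sum_kv_k^qy_k^{p-q}$.

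In all cases, this expectation is at least $\frac12(\sum_kv_k^s)^{p/s}$ for $p\leq q$, and at least $\frac12\sum_k2^{k(p-q)}v_k^q$ for $p>q$. By \eqref{eq:v}, this proves part 1, and also the bound $\mathcal W(L)\geq cI_s(g)^p$ in part 3.

\subsection{A boundary layer}

Choose coordinates in which the minimum defining $\kappa(L)$ is attained at $\nu=e_d$. Given weights $0\leq w_k\leq g_k$, set
\[u(x)=\sum_k2^{-k}w_k\,1_{\{2^k\leq x_d<2^{k+1}\}},\qquad M=\sum_kw_k.\]
Since $g_k\leq2^k$, we have $0\leq u\leq1$ and $M\leq L/4$. Moreover $u$ is supported in $\{x_d\leq L/4\}$, and $\int_Du=L^{d-1}M$.

Let $B=x+rK\subset D$ with $1\leq r\leq L$. The part of $B$ below the height $2^{k+1}$ has a shadow of measure at most $Cr^{d-1}F_\nu(2^{k+1}/r)$. On the layers with $2^k>r$, we have $u\leq g(r)/r$. Hence
\begin{equation}\label{eq:layer}
\int_Bu\leq Cr^{d-1}\Big(g(r)+\sum_{2^k\leq r}w_kF_\nu(2^{k+1}/r)\Big).
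\end{equation}

In part 2, let $\alpha=(d-1)/2$, $w_0=1$, and $w_k=g_k-2^{-\alpha}g_{k-1}$ for $k\geq1$. These weights are non-negative by regularity, and $\sum_{k\leq j}2^{k\alpha}w_k=2^{j\alpha}g_j$. As $F_\nu(t)\leq Ct^\alpha$, the sum in \eqref{eq:layer} is at most $Cg(r)$. Also $M\geq(1-2^{-\alpha})\sum_kg_k\geq cI_1(g)$.

In part 3, take $w_k=g(L)/\kappa(L)$. Since $F_\nu$ is non-decreasing and at most $1$, we have $\sum_{2^k\leq r}F_\nu(2^{k+1}/r)\leq C\kappa(L)$. So the sum in \eqref{eq:layer} is at most $Cg(L)\leq Cg(r)$. As $\gamma<1$, we have $M\geq cg(L)\log L/\kappa(L)\geq cI_1(g)/\kappa(L)$.

In both cases, $\int_Bu\leq Cr^{d-1}g(r)$. Let $1\leq\lambda\leq L/M$, let $\mathcal E$ be an event of probability $\lambda^{-q}/2$, and put
\[\rho=1+\lambda u\,1_{\mathcal E}.\]
The mean density $1+\lambda^{1-q}u/2$ lies in $[1,3/2]$. Furthermore $\int\rho\leq2N$, $\E\|\rho\|_\infty^q\leq C$, and
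\[\Big\|\int_B\rho-m(B)\Big\|_{L^q(\P)}\leq2\int_Bu\leq Cr^{d-1}g(r).\]
So the process given by Lemma \ref{lem:sampling} satisfies the three hypotheses.

Take $f(x)=c_5-x_d$, where $c_5=\int x_d\dd m/m(D)\geq L/3$. Then $\int f\dd m=0$, and $f\geq L/12$ on the support of $u$. On $\mathcal E$,
\[\int f\rho=\int f\rho-\int f\dd m=\big(1-\P(\mathcal E)\big)\lambda\int fu\geq\frac{\lambda NM}{24}.\]
By \eqref{eq:test},
\[\E[W_p^p(\mu,\overline\mu)]\geq cN\lambda^{p-q}M^p.\]
We take $\lambda=1$ if $p\leq q$, and $\lambda=L/M$ if $p>q$. This gives part 2 and the remaining lower bound in part 3.\qed

\section{Appendix: Proof of the transport inequality}

\begin{proof}[Proof of Lemma \ref{lem:sobolev}]
For $q=1$ this is Kantorovich--Rubinstein duality. Let $q>1$ and let $u$ be bounded and Lipschitz. The Hopf--Lax function
\[u_t(x)=\inf_y\Big\{u(y)+\frac{|x-y|^q}{qt^{q-1}}\Big\},\]
with the geodesic distance in the case of a manifold, is Lipschitz in $(t,x)$ and satisfies $\partial_tu_t=-|\nabla u_t|^{q'}/q'$ almost everywhere. Put
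\[\lambda_t=(1-t)^q\lambda_0+\big(1-(1-t)^q\big)\lambda_1,\qquad y_t=(1-t)^{q-1}\|\nabla u_t\|_{L^{q'}(D)}.\]
For almost every $t\in(0,1)$, the hypotheses and Young's inequality give
\[\frac{\mathrm d}{\mathrm dt}\int u_t\dd\lambda_t\leq qSy_t-\frac{a_0}{q'}\,y_t^{q'}\leq\frac{(qS)^qa_0^{1-q}}q.\]
We integrate over $t$. By Kantorovich duality, the supremum over $u$ of $\int u_1\dd\lambda_1-\int u\dd\lambda_0$ is $W_q^q(\lambda_0,\lambda_1)/q$, and the result follows.
\end{proof}

\end{document}
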